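# How many learning rates does a parameter-free learner need?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hedge, or multiplicative weights, follows each of $K$ experts with probability exponential in its past gain. The best learning rate depends on quantities that are unknown in advance, such as the number of good experts. One can respond by tuning a single rate from the data or by mixing several rates. We show that tuning cannot replace mixing. In the worst case, a learner that mixes $r$ rates, chosen as arbitrary functions of the history, is matched up to a factor $O(r)$ by a mixture of $r$ constant rates. For fixed $r$ and long horizons, the best such learner misses the optimal quantile regret by a factor $\Theta((\log K)^{1/(4r)})$. Hence no tuning of Hedge is parameter-free, which proves a conjecture of Negrea, Bilodeau, Campolongo, Orabona and Roy, and $\Theta(\log\log K)$ rates are necessary and sufficient. We also determine two sharp constants. As $K\to\infty$, every tuning of Hedge loses a factor $\sqrt2$ when the horizon is unknown. For a known horizon $T$ and even $K$, the best schedule of rates has regret $(1+o(1))\sqrt{2T\ln(K/\sqrt2)}$, which answers a question of Gravin, Peres and Sivan.

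## 1 Introduction

Hedge [FS97] is the standard algorithm for prediction with expert advice, and it has one parameter, the learning rate. A large rate finds a rare good expert quickly. A small rate loses little when the experts take turns in the lead.

Two lines of work remove the need to set this parameter by hand. The first computes a single rate from the observed gains [ACG02, CMS07, REGK14, KEG14]. The second aggregates many rates, or replaces the exponential by another function [CFH09, CV10, KE15, OP16]. Some guarantees have only ever been obtained in the second way. This is hard to explain by a lower bound, because a tuning rule may react to the data in any way at all.

**Meta Question.** *What can a learner gain by choosing its learning rates adaptively, and which guarantees require it to use several at once?*

**Setting.** There are $K$ experts and $T$ rounds. In round $t$ the learner chooses a distribution $p_t$ over the experts, as a function of the past. It then sees a gain vector $g_t\in[-1,1]^K$ and earns $\langle p_t,g_t\rangle$. For gains or losses in $[0,1]$, all regret bounds below are halved.

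**Quantile regret.** With a constant rate $\eta$, the regret of Hedge to the $n$-th best expert is at most $\eta T/2+\ln(K/n)/\eta$. The best $\eta$ depends on $n$. A learner is *parameter-free* if it has regret $O(\sqrt{T\ln(eK/n)})$ for all $n$ at once. Such learners exist [CV10, OP16], and the rate is optimal [NBC+21].

Negrea et al. [NBC+21, Example 1] analyze Hedge with both prescribed and data-dependent rates. They conjecture that its failure to attain bounds of this form, which they state using KL divergence, is a limitation of the algorithm and not of the analysis. Balsubramani [Bal26] describes a second-order version of the bound as still out of reach for a single copy of exponential weights.

**Question 1.** *Can some rule for choosing the rate make Hedge parameter-free? If not, how many rates must be mixed?*

**Sharp constants.** With known $T$, a constant rate gives regret $\sqrt{2T\ln K}$ to the best expert. With unknown $T$, decreasing rates give $2\sqrt{t\ln K}$ at every time $t$ [Che10]. Cai et al. recently removed this factor $\sqrt2$, as $K\to\infty$, with a different algorithm (see [CD26]).

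**Question 2.** *Can a tuning of Hedge attain the fixed-horizon constant at all times?*

Gravin, Peres and Sivan [GPS17] ask for the exact regret of the best time-dependent schedule of rates, deterministic or random. For even $K$ they place it between $0.68\sqrt{2T\ln K}$ and $\sqrt{2T\ln K}$.

**Question 3.** *What is the regret of the best schedule?*

### 1.1 Preliminaries

**Definition 1 (Regret).** Let $G_t(i)=\sum_{s\le t}g_s(i)$ and $R_t(i)=G_t(i)-\sum_{s\le t}\langle p_s,g_s\rangle$. We write $\mathrm{Reg}_t(n)$ for the $n$-th largest of $R_t(1),\dots,R_t(K)$. The *regret to the average* is $\frac1K\sum_iR_t(i)$.

**Definition 2 (Worst-case regret).** For a given learner and horizon $T$, let
$$B(n)=\sup_{g_1,\dots,g_T}\mathrm{Reg}_T(n),\qquad \lambda(n)=\ln\frac{eK}{n},\qquad \bar B(n)=\max\Big\{B(n),\sqrt{T\lambda(n)}\Big\}.$$

A round with zero gains changes no regret. Therefore $\mathrm{Reg}_t(n)\le B(n)$ for all $t\le T$.

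### 1.2 Algorithms for the learner

**Definition 3 (Hedge and schedules).** Hedge with rates $\eta_t\ge0$ plays $p_t(i)\propto e^{\eta_tG_{t-1}(i)}$. A *schedule* is a sequence of rates that does not depend on the gains. If the schedule is random, $p_t$ denotes the expected distribution.

**Definition 4 ($r$-rate learner).** A *link* is a nondecreasing, log-concave function $f:\mathbb R\to[0,\infty)$. A learner is an *$r$-rate learner* if, after every history, there are links $f_1,\dots,f_r$ such that
$$p_t(i)=\sum_{a=1}^rf_a\big(G_{t-1}(i)\big)\qquad\text{for all }i.$$
The links may depend arbitrarily on the history, on $K$, and on $T$ when it is known.

The functions $ce^{\eta x}$ are links. So the definition covers every mixture of $r$ Hedge distributions, with both the rates and the mixing weights chosen adaptively. The case $r=1$ contains AdaHedge, FlipFlop and every other deterministic tuning of Hedge. It also contains Follow the Leader and polynomial weights $c(x-b)_+^\gamma$ with adaptive parameters. A learner that samples its rate from $r$ possible values plays such a mixture in expectation.

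### 1.3 Our results

#### 1.3.1 The number of rates

Our main result is that adapting the rates does not improve worst-case quantile regret.

**Theorem 1 (informal).** *For every $r$-rate learner there are $r$ constant rates whose mixture has regret $O(r)\cdot\bar B(n)$ for all $n\le K/3$ simultaneously. With $3r$ constant rates, the factor is an absolute constant.*

Theorem 1 is made precise in Section 2, as Proposition 2 and Theorem 5. It reduces Question 1 to a calculation about constants. Define
$$\rho_r=\inf_{r\text{-rate learners}}\ \max_{1\le n\le K}\frac{\bar B(n)}{\sqrt{T\lambda(n)}},\qquad \mu_r=\min\Big\{(\ln K)^{\frac1{4r}},\ T^{\frac1{4r+2}}\Big\}.$$

**Theorem 2.** *For all $K\ge3$ and $T,r\ge1$,*
$$\max\Big\{\frac{\mu_r}{128(r+1)},\ \frac{\mu_{3r}}{256}\Big\}\ \le\ \rho_r\ \le\ 15\,\mu_r .$$

Thus the best tuning of Hedge is off by a factor $\Theta(\min\{(\ln K)^{1/4},T^{1/6}\})$. A regret bound $O(\sqrt{T(1+\mathrm{KL}(q\,\|\,\mathrm{uniform}))})$ against all distributions $q$ would give $\rho_1=O(1)$, by taking $q$ uniform on the top $n$ experts. So Theorem 2 proves the conjecture of [NBC+21], for every data-dependent rate. It also shows that $\rho_r$ stays bounded if and only if $r=\Omega(\log\min\{\ln K,T\})$.

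#### 1.3.2 A single adaptive rate

For $r=1$ a finer argument gives the leading constant and answers Question 2 negatively.

**Theorem 3.** *Let $K\ge10^4$. For every one-rate learner there is an infinite sequence of gains on which*
$$\limsup_{t\to\infty}\frac{\mathrm{Reg}_t(1)}{\sqrt t}\ \ge\ 2\sqrt{\ln K-\ln\ln K-6}.$$

So the classical rate $\eta_t=\sqrt{\ln K/t}$ is asymptotically optimal among all tunings. The same argument gives a polynomial separation between one rate and two.

**Proposition 1.** *Let $K\ge192$ and $\alpha\ge1$. If a one-rate learner always has regret at most $\alpha$ to the average after $T$ rounds, then $B(1)\ge\frac1{60}\min\{\sqrt{KT},\,T/\alpha\}$.*

For $K\ge T$, constant regret to the average therefore forces linear regret to the best expert. In contrast, $(\mathcal A,\mathcal B)$-Prod [SNL14], applied to Hedge and the uniform distribution, is a two-rate learner with $\alpha=O(1)$ and $B(1)=O(\sqrt{T\ln(KT)})$. Both results are proved in Section 3.

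#### 1.3.3 Rates chosen in advance

**Theorem 4.** *Fix $K\ge2$, and let $K_0$ be the largest even number not exceeding $K$. Let $V_T$ be the infimum of $B(1)$ over deterministic schedules, or over random schedules. In either case,*
$$\sqrt{2\ln(K_0/\sqrt2)}\ \le\ \liminf_{T\to\infty}\frac{V_T}{\sqrt T}\ \le\ \limsup_{T\to\infty}\frac{V_T}{\sqrt T}\ \le\ \sqrt{2\ln(K/\sqrt2)}.$$

This answers Question 3 for even $K$. The optimal schedule is constant at first and then increases, like $\sqrt{\ln2/(T-t)}$. For two experts it improves on the best constant rate by a factor $\sqrt2$. The proof is in Section 4.

### 1.4 Related Work

**Parameter-free learning.** Quantile regret was introduced in [CFH09], where Hedge was also observed to perform poorly in experiments. Mixing over rates was developed in [CV10, KE15], and our Proposition 2 is a routine instance of that method. Other approaches use coin betting [OP16] or non-entropic regularizers [NBC+21]. For recent second-order bounds, see [FHP+26].

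**Lower bounds for Hedge.** The closest work is [GPS17]. It builds hard sequences from two moves: letting two teams of experts swap the lead, and advancing one expert steadily. It also suggests raising the rate near the horizon. We use both moves.

Assos, Dagan and Daskalakis [ADD24] analyze the same two effects against a constant rate in general zero-sum games. There, alternation earns order $\eta$ per round, and steady play earns a difference of log-sum-exp terms. Even-Dar et al. [EKMW08] trade off regret to the best expert against regret to the average for *difference algorithms*, which include Hedge with a constant rate. Bilodeau et al. [BNR23] give lower bounds for prescribed decreasing rates in a semi-adversarial model.

None of these lower bounds allows arbitrary history-dependent rates. Our new ingredient is to force the learner to divide its weight in prescribed proportions among groups of very different sizes. This constrains the rates regardless of how they are computed.

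## 2 Adaptive rates against constant rates

For a finite set $\mathcal H$ of positive numbers, define
$$U_{\mathcal H}(n)=\min\Big\{T,\ \min_{\eta\in\mathcal H}\Big(\eta T+\frac{\lambda(n)}{\eta}\Big)\Big\}.$$

### 2.1 What constant rates achieve

**Proposition 2.** *If $|\mathcal H|\le r$, some mixture of at most $r$ Hedge distributions with constant rates satisfies $B(n)\le5U_{\mathcal H}(n)$ for all $n$.*

*Proof.* Round each $\eta\in\mathcal H$ up to the nearest number $\eta_a=2^a/\sqrt T$ with integer $a\ge0$. Sums over $a$ below range over the resulting indices. Put
$$\omega_t(a,i)=\frac{2^{-a-1}}{K}\cdot\frac{e^{\eta_aR_t(i)}}{\cosh^t(2\eta_a)},\qquad p_{t+1}(i)\propto\sum_a\tanh(2\eta_a)\,\omega_t(a,i).$$
Since $R_t(i)-G_t(i)$ does not depend on $i$, this is a mixture of Hedge distributions.

The increments $d_i=R_{t+1}(i)-R_t(i)$ lie in $[-2,2]$ and satisfy $\sum_ip_{t+1}(i)d_i=0$. By convexity, $e^{\eta d_i}\le\cosh(2\eta)+\frac{d_i}2\sinh(2\eta)$. Hence $\sum_{a,i}\omega_t(a,i)$ never increases, and it is at most $1$. Keep only one index $a$ and the top $n$ experts, and use $\cosh x\le e^{x^2/2}$. This gives
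$$\mathrm{Reg}_T(n)\le2\eta_aT+\frac{\ln(K/n)+(a+1)\ln2}{\eta_a}\le2\eta_aT+\frac{\lambda(n)}{\eta_a}+\sqrt T.$$
If $\eta$ was rounded to $\eta_a$, then $\eta\le\eta_a\le\max\{2\eta,T^{-1/2}\}$. Also $\eta T+\lambda(n)/\eta\ge2\sqrt T$. So the right side is at most $5(\eta T+\lambda(n)/\eta)$. Finally, the regret never exceeds $2T$. ∎

### 2.2 The lower bound

**Theorem 5.** *For every $r$-rate learner there are sets $\mathcal H$ and $\mathcal H'$, with $|\mathcal H|\le r$ and $|\mathcal H'|\le3r$, such that for all $n\le K/3$,*
$$U_{\mathcal H}(n)\le64(r+1)\,\bar B(n)\qquad\text{and}\qquad U_{\mathcal H'}(n)\le128\,\bar B(n).$$

*Proof sketch.* To each $n$ we attach the interval of constant rates that would nearly match the learner's regret at $n$. If no $r+1$ of these intervals are disjoint, then $r$ points meet all of them, and we are done. Otherwise we obtain $r+1$ groups of experts of rapidly decreasing size, and we play as follows.

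- We raise every group that receives too little weight and lower every group that receives too much. To avoid losing, the learner must keep substantial weight on all groups.
- There are more groups than links, so some link serves two groups. The smaller group is only moderately far ahead, since the regret to it is bounded. So this link is steep.
- By log-concavity, the link is at least as steep at the larger group. Each group consists of two teams that swap the lead in every round, and a steep link loses on every swap.

We now give the full proof. Besides monotonicity, the only property of links that we need is the following.

**Lemma 1.** *Let $f$ be a link with $f(x)>0$ and $f(y)\ge e^\ell f(x)$, where $\ell>0$. Then $y>x$, and $f(x-d)\le e^{-d\ell/(y-x)}f(x)$ for every $d>0$.*

*Proof.* Monotonicity gives $y>x$. We may assume $f(x-d)>0$. Then $\ln f$ is concave on $[x-d,y]$, so its slope over $[x-d,x]$ is at least its slope over $[x,y]$. ∎

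Fix an $r$-rate learner and a number $D\ge32$. Call $n$ *relevant* if $n\le K/3$ and $D\bar B(n)<T$. For such $n$, let
$$I(n)=\Big[\frac{\lambda(n)}{D\bar B(n)},\ \frac{D\bar B(n)}T\Big].$$
This interval is nonempty because $\bar B(n)^2\ge T\lambda(n)$.

A *chain* is a sequence $n_0,\dots,n_m$ of relevant numbers whose intervals are pairwise disjoint and listed from left to right. Write $b_j=\bar B(n_j)$ and $\lambda_j=\lambda(n_j)$. For $j<k$, disjointness says
$$D^2b_jb_k<T\lambda_k.\tag{1}$$
Combining (1) with $b_i^2\ge T\lambda_i\ge T$ gives
$$b_k>D^2b_j,\qquad\lambda_k>D^4\lambda_j,\qquad\frac{b_k}{b_j}<\frac{\lambda_k}{D^2}.\tag{2}$$

**Lemma 2.** *Let $m\ge r$, $\kappa=\frac{m+1}{m+1-r}$ and $D=32\kappa$. There is no chain $n_0,\dots,n_m$ with $\lambda_1\ge r$.*

*Proof.* Suppose there is one. Define target weights
$$w_j=\frac1{\sigma b_j},\qquad\text{where }\sigma=\sum_{j=0}^m\frac1{b_j}\le\frac2{b_0}.$$
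They sum to $1$. For $k\ge1$, (2) gives $1/w_k\le2\lambda_k/D^2$. Since $r\le\lambda_k$, it follows that $8r/w_k\le\lambda_k^2$. For $j<k$ we also have $2\ln\lambda_k\le\lambda_k/4$ and $\lambda_j\le\lambda_k/4$, because $\lambda_k>D^4\lambda_j$. Therefore
$$\frac{w_k}{8r}\cdot\frac{n_j}{n_k}=\frac{w_k}{8r}\,e^{\lambda_k-\lambda_j}\ge e^{\lambda_k/2}.\tag{3}$$

**The gains.** By (2), $n_{j+1}\le n_j/4$, so $\sum_j2n_j\le\frac83n_0\le K$. We may therefore form disjoint groups $0,\dots,m$, where group $j$ consists of two teams of $n_j$ experts. All remaining experts gain $-1$ in every round.

In round 1, one team of each group gains $1/4$ and the other gains $-1/4$. From then on, the teams of group $j$ will have cumulative gains $L_j+1/4$ and $L_j-1/4$, for a level $L_j$ that starts at $0$. We call them the upper and the lower team.

In a round $t\ge2$, let $q_j^+$ and $q_j^-$ be the total weight that $p_t$ puts on these teams, and let $q_j=q_j^++q_j^-$. Set
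$$u_j=\begin{cases}+1/2&\text{if }q_j\le w_j,\\-1/2&\text{otherwise.}\end{cases}$$
The upper team gains $u_j-1/2$ and the lower team gains $u_j+1/2$. The teams thus swap roles, and $L_j$ changes by $u_j$. Since $p_t$ is a function of the past, this defines a fixed sequence of gains in $[-1,1]$.

**The potential.** Let $X_j$ be $L_j$ minus the learner's cumulative gain, and let $Z=\sum_jw_jX_j$. The distribution $p_1$ is uniform, so $Z\ge0$ after round 1. In a later round the learner earns at most $\sum_j\big(q_ju_j-\frac12(q_j^+-q_j^-)\big)$. Hence $Z$ increases by at least $\sum_j\delta_j$, where
$$\delta_j=\tfrac12|w_j-q_j|+\tfrac12(q_j^+-q_j^-).$$
Links are nondecreasing, so $q_j^+\ge q_j^-$ and $\delta_j\ge0$. In particular $Z\ge0$ at all times.

The regret to each of the $n_j$ members of the upper team of group $j$ is $X_j+1/4$. Hence $X_j\le b_j$ at all times, and
$$0\le\sigma Z=\sum_j\frac{X_j}{b_j}\le m+1.\tag{4}$$
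It follows that the negative parts of the numbers $X_j/b_j$ sum to at most $m+1$. So at any time, at most $\frac{m+1}{2\kappa}$ groups have $X_j<-2\kappa b_j$.

**Progress in one round.** Fix a round $t\ge2$, with links $f_1,\dots,f_r$. Let $L_j$ and $X_j$ denote the values before this round, and put $x_j=L_j+1/4$. Say that link $a$ *serves* group $j$ if
$$n_jf_a(x_j)\ge\frac{w_j}{8r}.$$
For each link that serves some group, mark the group of largest index that it serves. At least $m+1-r=\frac{m+1}\kappa$ groups are unmarked. So at least $\frac{m+1}{2\kappa}$ groups are unmarked and satisfy $X_j\ge-2\kappa b_j$. We claim that each such group satisfies
$$\sigma\delta_j\ge\frac{4\kappa}T.\tag{5}$$

First suppose $q_j<w_j/2$. Then $\sigma\delta_j\ge\frac1{4b_j}>\frac D{4T}=\frac{8\kappa}T$, because $n_j$ is relevant.

Now suppose $q_j\ge w_j/2$, so that $q_j^+\ge w_j/4$. The links that do not serve $j$ contribute at most $w_j/8$ to $q_j^+$. So the links that serve $j$ contribute at least $w_j/8$.

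Let $a$ be a link that serves $j$. Since $j$ is unmarked, $a$ also serves some $k>j$. We have $f_a(x_j)\le1/n_j$ and $f_a(x_k)\ge w_k/(8rn_k)$. By (3), $f_a(x_k)\ge e^{\lambda_k/2}f_a(x_j)$. Moreover, by (2),
$$x_k-x_j=X_k-X_j\le b_k+2\kappa b_j\le2b_k.$$
Lemma 1 with $d=1/2$, followed by (1), gives
$$f_a(x_j-\tfrac12)\le e^{-\lambda_k/(8b_k)}f_a(x_j)\le e^{-\theta}f_a(x_j),\qquad\text{where }\theta=\frac{D^2b_j}{8T}.$$
Here $\theta<1$, since $D^2b_j<b_k<T$. Thus $1-e^{-\theta}\ge\theta/2$. Summing over the links that serve $j$, and using monotonicity for the others, we get $q_j^+-q_j^-\ge\theta w_j/16$. Therefore
$$\sigma\delta_j\ge\frac\theta{32b_j}=\frac{D^2}{256T}=\frac{4\kappa^2}T,$$
which proves (5).

By (5), $\sigma Z$ grows by at least $2(m+1)/T$ in each of the rounds $2,\dots,T$. Since $T>Db_0>2$, its final value exceeds $m+1$. This contradicts (4). ∎

*Proof of Theorem 5.* We use the standard fact that finitely many closed intervals, no $s+1$ of which are pairwise disjoint, can be pierced by $s$ points. To see this, repeatedly take the leftmost right endpoint and delete the intervals that contain it.

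If $\eta\in I(n)$, then $\eta T+\lambda(n)/\eta\le2D\bar B(n)$. If $n\le K/3$ is not relevant, then $T\le D\bar B(n)$. So any set $\mathcal H$ that pierces all the intervals satisfies $U_{\mathcal H}(n)\le2D\bar B(n)$ for all $n\le K/3$.

First take $D=32(r+1)$. A chain with $r+1$ members would have $\lambda_1>D^4>r$, contradicting Lemma 2 with $m=r$. So $r$ points suffice.

Next take $D=64$. Given a chain with $3r$ members, discard the first $r$. By (2), the remaining $2r$ members all have $\lambda\ge64^{4r}\ge r$. This contradicts Lemma 2 with $m=2r-1$ and $\kappa=2$. So $3r$ points suffice. ∎

### 2.3 The number of rates

*Proof of Theorem 2.* For the upper bound, let $\mu=\mu_r\ge1$ and $\mathcal H=\{\mu^{2a-1}/\sqrt T:1\le a\le r\}$. Write $\lambda=\lambda(n)$.

If $\lambda\le2\mu^{4r}$, some element of $\mathcal H$ is within a factor $\sqrt2\mu$ of $\sqrt{\lambda/T}$. Then $U_{\mathcal H}(n)\le3\mu\sqrt{T\lambda}$. If $\lambda>2\mu^{4r}$, then $\mu^{4r}<\ln K$, because $\lambda\le2\ln K$. Hence $\mu^{4r+2}=T$, and $U_{\mathcal H}(n)\le T\le\mu\sqrt{T\lambda}$. Proposition 2 now gives $\rho_r\le15\mu$.

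For the lower bound, by Theorem 5 it is enough to prove the following claim: if $|\mathcal H|\le s$, $A\ge1$ and $U_{\mathcal H}(n)\le A\sqrt{T\lambda(n)}$ for all $n\le K/3$, then $A\ge\mu_s/2$.

Let $N=\min\{\ln K,\,T/A^2\}$. We have $\lambda(\lfloor K/3\rfloor)<3$ and $\lambda(1)>\ln K$, and consecutive values of $\lambda$ differ by at most $\ln2$. So for every $x\in[3,N)$ there is an $n\le K/3$ with $x/2\le\lambda(n)\le x$. For this $n$ we have $A\sqrt{T\lambda(n)}<T$. Therefore some $\eta\in\mathcal H$ satisfies $\eta T+\lambda(n)/\eta\le A\sqrt{T\lambda(n)}$, which implies
$$\eta^2T/A^2\le x\le2A^2\eta^2T.$$
Thus $[3,N)$ is covered by $s$ intervals, each with endpoint ratio $2A^4$, and so $N\le3(2A^4)^s$. If $N=\ln K$, this gives $A\ge\frac12(\ln K)^{1/(4s)}$. Otherwise it gives $A\ge\frac12T^{1/(4s+2)}$. ∎

## 3 A single adaptive rate

With one link, two groups are enough. The larger group can then stay at a fixed level and spend the whole range of gains on swaps, which yields the sharp constant.

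**Lemma 3.** *Let $0<\epsilon\le1/4$, and suppose $\ell=\ln(\epsilon K/16)>0$. For every one-rate learner there are a sequence of gains and numbers $L_t\ge1/2$ and $Z_t\ge0$ such that, for all $t\ge1$:*

1. *$\mathrm{Reg}_t(1)\ge Z_t+(1-\epsilon)L_t$;*
2. *the regret to the average is at least $Z_t-\epsilon L_t$;*
3. *$Z_{t+1}-Z_t\ge\min\big\{\epsilon/2,\ (1-2\epsilon)\tanh\frac{\ell}{2L_t}\big\}$.*

*Proof.* Choose one or two experts as *leaders*, so that the rest form two teams of equal size. Each team has at least $K/4$ members. In round 1, the leaders and one team gain $1/2$, and the other team gains $-1/2$.

In each later round, the upper team gains $-1$ and the lower team gains $1$. So the teams always have cumulative gains $\pm1/2$. Let $q$, $q^+$ and $q^-$ be the weights on the leaders, the upper team and the lower team. The leaders gain $1$ if $q\le\epsilon$, and $-1$ otherwise.

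Let $L_t$ be a leader's cumulative gain, and let $Z_t$ be $\epsilon L_t$ minus the learner's cumulative gain. If $L_t=1/2$, the leaders are tied with the upper team. Then $q\le8/K<\epsilon$, so they move up. Hence $L_t\ge1/2$ always.

Since $p_1$ is uniform, $Z_1\ge\epsilon/2-1/K\ge0$. Item 1 is the regret to a leader. Item 2 holds because the average cumulative gain of the experts is nonnegative.

For item 3, a direct calculation gives $Z_{t+1}-Z_t=|q-\epsilon|+(q^+-q^-)$, and both terms are nonnegative. We may assume $|q-\epsilon|<\epsilon/2$. The link $f$ then satisfies $f(L_t)\ge\epsilon/4$ and $0<f(1/2)\le4/K$. Thus $f(L_t)\ge e^\ell f(1/2)$, and Lemma 1 with $d=1$ gives $q^-\le e^{-\ell/L_t}q^+$. Since $q^++q^-\ge1-2\epsilon$, item 3 follows. ∎

*Proof of Theorem 3.* Apply Lemma 3 with $\epsilon=1/\ln K$. Let $c=\limsup_t\mathrm{Reg}_t(1)/\sqrt t$, which we may assume is finite. Let $z=\liminf_tZ_t/\sqrt t$, so that $0\le z\le c$.

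Fix $\delta>0$. By item 1, $(1-\epsilon)L_t\le(c-z+\delta)\sqrt t$ for all large $t$. By item 3,
$$Z_{t+1}-Z_t\ge(1-o(1))\,\frac{(1-3\epsilon)\,\ell}{2(c-z+\delta)\sqrt t}.$$
Summing over $t$ gives $z\ge(1-3\epsilon)\ell/(c-z+\delta)$. Therefore
$$(1-3\epsilon)\ell\le z(c-z+\delta)\le(c+\delta)^2/4.$$
Let $\delta\to0$, and note that $(1-3\epsilon)\ell\ge\ell-3\ge\ln K-\ln\ln K-6$. ∎

*Proof of Proposition 1.* Let $b=\frac1{60}\min\{\sqrt{KT},T/\alpha\}$, and suppose $B(1)\le b$. The first round alone can cause regret $2-2/K$, so $b\ge1$.

Take $\epsilon=\min\{1/4,\,T/(64b^2)\}$. Then $\epsilon K\ge48$, so $\ell>1$. Also $\epsilon\ge1/(4b)$. In Lemma 3, item 1 gives $L_t\le4b/3$ for all $t\le T$. Item 3 then gives
$$Z_{t+1}-Z_t\ge\min\Big\{\frac1{8b},\ \frac12\tanh\frac3{8b}\Big\}=\frac1{8b}.$$
By item 2,
$$\alpha\ge\frac{T-1}{8b}-\frac T{48b}\ge\frac T{24b}.$$
This contradicts $b\le T/(60\alpha)$. ∎

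## 4 Rates chosen in advance

This section proves Theorem 4. Throughout, $K$ is fixed, $T\to\infty$, and $\Lambda=\ln(K/\sqrt2)$.

### 4.1 An increasing schedule

Raising the rate lowers the usual potential in proportion to the entropy of $p_t$. The following inequality lets this decrease pay for the variance term.

**Lemma 4.** *For every distribution $p$ and every $g\in[-1,1]^K$, we have $\mathrm{Var}_p(g)\le\min\{1,\ \mathrm{Ent}(p)/\ln2\}$, where $\mathrm{Ent}$ is Shannon entropy in nats.*

*Proof.* Variance is convex in $g$, so we may assume $g\in\{\pm1\}^K$. If $g$ has mean $x$ under $p$, its variance is $1-x^2$. The entropy of $p$ is at least the entropy of the random sign $g(i)$. By the standard series for binary entropy, the latter equals
$$\ln2-\sum_{k\ge1}\frac{x^{2k}}{2k(2k-1)}\ge(1-x^2)\ln2.\qquad∎$$

*Proof of the upper bound.* Fix $\beta>1/\ln2$ and let $M=\sqrt{T/(2\Lambda)}$. For $0\le t\le T$, set
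$$\tau_t^2=\min\big\{M^2,\ \beta(T-t)+\sqrt T\big\},\qquad\eta_t=1/\tau_t.$$
For large $T$, every $\tau_t$ is at least $T^{1/4}$.

Let $\Phi_\tau(G)=\tau\ln\sum_ie^{G(i)/\tau}$. This function is convex in $\tau$, and its derivative in $\tau$ is the entropy of the Hedge distribution with rate $1/\tau$. Hence
$$\Phi_{\tau_t}(G_{t-1})\le\Phi_{\tau_{t-1}}(G_{t-1})-(\tau_{t-1}-\tau_t)\,\mathrm{Ent}(p_t).$$
Along the segment from $G_{t-1}$ to $G_t$, each Hedge probability at rate $\eta_t$ grows by a factor of at most $e^{2/\tau_t}$. So Taylor's theorem gives
$$\Phi_{\tau_t}(G_t)\le\Phi_{\tau_t}(G_{t-1})+\langle p_t,g_t\rangle+\frac{e^{2/\tau_t}}{2\tau_t}\mathrm{Var}_{p_t}(g_t).$$
Since $\max_iG_T(i)\le\Phi_{\tau_T}(G_T)$ and $\Phi_{\tau_0}(0)\le M\ln K$, summing yields
$$\mathrm{Reg}_T(1)\le M\ln K+\sum_{t=1}^T\Big[\frac{e^{2/\tau_t}}{2\tau_t}\mathrm{Var}_{p_t}(g_t)-(\tau_{t-1}-\tau_t)\,\mathrm{Ent}(p_t)\Big].$$

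If $\tau_{t-1}<M$, then $\tau_{t-1}-\tau_t=\beta/(\tau_{t-1}+\tau_t)=(1-o(1))\beta/(2\tau_t)$, uniformly in $t$. By Lemma 4, the bracket is then nonpositive for large $T$.

Since $M^2\ln2\le T$, the number of other rounds is $T-M^2/\beta+o(T)$. Each contributes at most $(1+o(1))/(2M)$. Therefore
$$\mathrm{Reg}_T(1)\le M\Big(\ln K-\frac1{2\beta}\Big)+\frac T{2M}+o(\sqrt T).$$
As $\beta\downarrow1/\ln2$, the first two terms approach $M\Lambda+T/(2M)=\sqrt{2T\Lambda}$. ∎

### 4.2 A matching lower bound

We construct one random sequence on which every rate incurs expected regret about $\sqrt{2\Lambda/T}$ in almost every round. It advances a pair of experts at one random time, and a member of that pair at a later one.

*Proof of the lower bound.* Assume first that $K$ is even. Let $x_0=\ln(K/2)/\Lambda$, so that $1-x_0=\ln2/(2\Lambda)$. Let $Y_1$ be uniform on $[0,x_0]$. Independently, let $Y_2\in[x_0,1]$ have survival function
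$$S(x)=\Pr[Y_2>x]=\min\Big\{1,\sqrt{\tfrac{1-x}{1-x_0}}\Big\}.$$
On $(x_0,1)$ its density is $v(x)=1/(2(1-x_0)S(x))$. Put
$$h=\lceil T^{2/3}\rceil,\qquad T'=T-2h-3,\qquad t_1=\lceil T'Y_1\rceil+2,\qquad t_2=\lceil T'Y_2\rceil+h+2.$$

Divide the experts into pairs. In round 1, the members of each pair gain $1/2$ and $-1/2$. The later rounds are as follows.

- *First push.* For $h$ rounds starting at $t_1$, the first pair gains $1$ and everyone else gains $-1$.
- *Second push.* For $h$ rounds starting at $t_2$, the better member of the first pair, called the winner, gains $1$ and everyone else gains $-1$. After that all gains are zero.
- *Swaps.* In every other round before $t_2$, the better member of each pair gains $-1$ and the worse member gains $1$.

Let $c_t$ be the regret in round $t$, measured against the mean of the first pair for $t<t_2$ and against the winner afterwards. Then $\mathrm{Reg}_T(1)\ge\sum_tc_t$. Suppose round $t$ uses rate $\eta$.

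- In a swap, $c_t=\tanh(\eta/2)$.
- In step $d\in\{0,\dots,h-1\}$ of the first push, $c_t=\dfrac{2(K-2)}{2e^{2\eta d}+K-2}$.
- In step $d$ of the second push, $c_t\ge\dfrac2{e^{\eta(2d+1)}+1}$.

In all other rounds $c_t=0$. Let $\psi_1(\eta)$ and $\psi_2(\eta)$ be the sums of the last two expressions over $d$. Both are nonincreasing in $\eta$. Comparing the sums with integrals gives
$$\psi_1(\eta)\ge\frac1\eta\ln\frac K{2+(K-2)e^{-2\eta h}},\qquad\psi_2(\eta)\ge\frac1\eta\ln\frac2{1+e^{-2\eta h}}-\frac12.$$

Fix $x\in(0,1)\setminus\{x_0\}$ and let $t=\lceil xT\rceil$. Round $t$ is a swap with probability $S(x)-o(1)$. If $x<x_0$, then $\Pr[t_1=t-d]=(1+o(1))/(x_0T)$ uniformly in $d<h$. If $x>x_0$, then likewise $\Pr[t_2=t-d]=(1+o(1))v(x)/T$. The rate is independent of $t_1$ and $t_2$. So, uniformly in $\eta\ge0$,
$$\mathbb E[c_t\mid\eta_t=\eta]\ge(1-o(1))\cdot\begin{cases}\tanh\frac\eta2+\dfrac{\psi_1(\eta)}{x_0T},&x<x_0,\\[2mm]S(x)\tanh\frac\eta2+\dfrac{v(x)\psi_2(\eta)}T,&x>x_0.\end{cases}$$

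For $\eta\in[T^{-3/5},T^{-1/4}]$, the two cases are at least $1-o(1)$ times
$$\frac\eta2+\frac\Lambda{\eta T}\qquad\text{and}\qquad S(x)\frac\eta2+\frac\Lambda{S(x)\eta T},$$
respectively. By the AM–GM inequality, each of these is at least $\sqrt{2\Lambda/T}$. For larger $\eta$, the swap term is $\Omega(T^{-1/4})$. For smaller $\eta$, the push term is $\Omega(T^{-2/5})$ by monotonicity. Hence
$$\liminf_{T\to\infty}\ \sqrt T\,\inf_{\eta\ge0}\mathbb E\big[c_{\lceil xT\rceil}\mid\eta_{\lceil xT\rceil}=\eta\big]\ge\sqrt{2\Lambda}.$$
All $c_t$ are nonnegative, so we may apply Fatou's lemma in $x$. It gives $\mathbb E\,\mathrm{Reg}_T(1)\ge(1-o(1))\sqrt{2T\Lambda}$, uniformly over all schedules, deterministic or random.

For odd $K$, use this construction on $K_0$ experts and give the remaining expert gain $-1$ in every round. Weight placed on that expert can only increase each $c_t$. ∎

## 5 Conclusion and future directions

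We showed that the worst-case quantile regret of a mixture of Hedge distributions is governed by the number of rates it uses. Choosing those rates adaptively gains at most a factor $O(r)$, and parameter-free guarantees require $\Theta(\log\min\{\ln K,T\})$ of them. We also found the optimal leading constant for a single adaptive rate with an unknown horizon and many experts, and for prescribed schedules with an even number of experts.

Three questions remain. First, Theorem 3 treats $r=1$, and we do not know the best anytime constant for $r\ge2$. Second, Theorem 4 leaves a gap for odd $K$. Third, our lower bounds concern weights that are functions of the current cumulative gains. They do not cover restarts, per-expert second-order corrections, or the update $p_{t+1}(i)\propto p_t(i)e^{\eta_tg_t(i)}$. It would be interesting to know whether one adaptive rate can be parameter-free in any of these models.
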